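\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\wm}{\mathcal M_\beta}
\newcommand{\wc}{\mathcal C_\beta}
\newcommand{\W}{\mathcal W}
\newcommand{\Xb}{\overline X}
\newcommand{\rb}{\overline\rho}
\newcommand{\mb}{\overline\mu}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the mean-field limits for\\ Consensus-Based Optimization and Sampling}
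\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerber, Hoffmann and Vaes proved that the particle systems of Consensus-Based Optimization and Consensus-Based Sampling converge to their mean-field limits at the Monte Carlo rate. We give a short proof of both theorems under the same hypotheses. It rests on one deterministic inequality, which compares the weighted moments of an arbitrary measure directly with those of the mean-field law. With this inequality, Sznitman's coupling argument closes as it does for Lipschitz coefficients. It needs no exceptional event, no stopping time, no moment estimate uniform in the number of particles, and no theorem on ratios of random sums. The same proof improves the rates of Gerber, Hoffmann and Vaes for initial laws with finitely many moments.
\end{abstract}

\begin{quote}\small
\textbf{Keywords.} Propagation of chaos, synchronous coupling, Consensus-Based Optimization, Consensus-Based Sampling.

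\textbf{MSC codes.} 60H10, 60K35, 65C35.
\end{quote}

\section{Introduction}

Consensus-based methods minimize a function $f\colon\R^d\to\R$, or sample approximately from a density proportional to $\e^{-f}$, using only evaluations of $f$ along a system of $J$ interacting particles. Much of their theory concerns the limit $J\to\infty$, so one needs to know how far the finite system is from this limit. Gerber, Hoffmann and Vaes~\cite{GHV} showed that the distance is of order $J^{-1/2}$ on bounded time intervals, although the coefficients are not globally Lipschitz continuous. The purpose of this paper is to prove their result more simply.

We recall the two methods in Sections~\ref{sub:cbo} and~\ref{sub:cbs}, and discuss earlier proofs in Section~\ref{sub:lit}. Section~\ref{sub:contrib} explains what is new, and Section~\ref{sub:notation} fixes the notation.

\subsection{Consensus-Based Optimization (CBO)}\label{sub:cbo}

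Let $\beta>0$, suppose that $f_\star:=\inf f$ is finite, and write $\mu[g]=\int g\,\dd\mu$. The weighted mean of a probability measure $\mu$ is
\[
 \wm(\mu):=\frac{\mu[w(x)\,x]}{\mu[w]},\qquad w:=\e^{-\beta(f-f_\star)}\in(0,1].
\]
In CBO, introduced in~\cite{PTTM} and analysed in~\cite{CCTT}, the particles solve
\begin{equation}\label{eq:cbo}
 \dd X^j_t=-\bigl(X^j_t-\wm(\mu^J_t)\bigr)\,\dd t+S\bigl(X^j_t-\wm(\mu^J_t)\bigr)\,\dd W^j_t,
 \qquad \mu^J_t:=\frac1J\sum_{i=1}^J\delta_{X^i_t},
\end{equation}
for $1\le j\le J$. Here the $W^j$ are independent Brownian motions in $\R^d$, and $S\colon\R^d\to\R^{d\times d}$ is any globally Lipschitz map.

\subsection{Consensus-Based Sampling (CBS)}\label{sub:cbs}

CBS~\cite{CHSV} has the same drift, but its noise is shaped by the weighted covariance
\[
 \wc(\mu):=\frac{\mu[w(x)\,x\otimes x]}{\mu[w]}-\wm(\mu)\otimes\wm(\mu).
\]
Given $\lambda>0$, the particles solve
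\begin{equation}\label{eq:cbs}
 \dd X^j_t=-\bigl(X^j_t-\wm(\mu^J_t)\bigr)\,\dd t+\sqrt{2\lambda^{-1}\wc(\mu^J_t)}\,\dd W^j_t .
\end{equation}
For either method, the mean-field equation is obtained by replacing $\mu^J_t$ with the law $\rb_t$ of the solution.

\subsection{Propagation of chaos}\label{sub:lit}

Sznitman's method~\cite{Sznitman} couples the particles to independent copies $\Xb^j$ of the mean-field process, with empirical measure $\mb^J_t$, and applies Gr\"onwall's lemma to the difference. The obstacle here is that $\wm$ and $\sqrt{\wc}$ are only locally Lipschitz in Wasserstein distance. It has been handled in several ways.

\begin{itemize}
\item Compactness arguments give convergence without a rate~\cite{HQ,KWZ}.

\item The Monte Carlo rate was obtained for CBO on compact hypersurfaces in~\cite{FHPS}, and on an event of large probability in~\cite{FKR}. A coupling proof with stopping times, for a variant with jumps, appears in~\cite{KST}.

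\item The full result is \cite[Theorems 2.6 and 2.10]{GHV}, and this is the work closest to ours. There $\mu^J_t$ is first compared with $\mb^J_t$. The Lipschitz constant in this comparison depends on a moment of $\mb^J_t$, and so it is random. The event on which it is large is removed, by an indicator function or by a stopping time, and its contribution is bounded using a concentration inequality and moment estimates uniform in $J$. Then $\mb^J_t$ is compared with $\rb_t$ by a theorem of Doukhan and Lang~\cite{DL} on moments of ratios. For CBS, a separate Wasserstein stability estimate for $\sqrt{\wc}$ is also required.

\item Localization of this kind has since been used for the ensemble Langevin sampler~\cite{Vaes} and for variants of CBO~\cite{HK,Haug}. Estimates uniform in time are known under stronger assumptions or for modified dynamics; see for instance~\cite{GHKV,HK,CLS}.
\end{itemize}
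To our knowledge, the two proofs in~\cite{GHV} are the only earlier ones that cover the theorems in their full generality.

\subsection{Our contributions}\label{sub:contrib}

\begin{itemize}
\item We prove the theorems for CBO and CBS by a single argument, in which $\wm$ and $\wc$ are never evaluated at $\mb^J_t$. We compare $\mu^J_t$ directly with the deterministic law $\rb_t$, and we count the fluctuation of the moment of $\mb^J_t$ as one more additive error. The resulting inequality (Lemma~\ref{lem:key}) holds for every configuration of the particles, with a deterministic constant.

\item As a consequence, several parts of~\cite{GHV} are not needed at all: the excursion bound (Lemma~2.5 there), the stability estimate for $\sqrt{\wc}$ (Proposition~3.2 and Lemma~A.2), the uniform moment estimates (Lemma~3.5), and the results on ratios (Theorem~3.6, Lemmas~3.7 and~3.8). The three elementary facts that we do need are proved in Section~\ref{sec:aux}.

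\item The number of moments required for the rate $J^{-1/2}$ in $L^p$ becomes linear in $p$, in place of $p^2+p$; see Remark~\ref{rem:compare}.
\end{itemize}

Some ingredients have clear precedents. The observation that a local Lipschitz bound and linear growth combine into a bound that is global in one argument is \cite[Corollary 3.3]{GHV}. What we change is the base point, and the quantity that measures the distance from it. The advantage of a Lipschitz constant that depends only on the limiting law is also pointed out by Vuckovic~\cite{Vuckovic}, for nonlinear Markov chains. Nondegeneracy of the limiting covariance is used to control a matrix square root in~\cite{DingLi,GHV}.

Section~\ref{sec:main} contains the main theorem and its proof, and Section~\ref{sec:aux} the auxiliary results. So that no result of~\cite{GHV} is assumed, Section~\ref{sec:wp} proves that the equations are well posed. Section~\ref{sec:ext} comments on the scope of the method.

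\subsection{Notation}\label{sub:notation}

We write $|\cdot|$ for the Euclidean norm of a vector, a matrix (that is, the Frobenius norm) or a tuple of these. The space of symmetric $d\times d$ matrices is $\mathbf S^d$, and $A\succ0$ means that $A$ is positive definite. For $a\ge1$, let $\mathcal P_a$ be the set of probability measures on $\R^d$ with a finite moment of order $a$, let $\W_a$ be the Wasserstein distance, and put
\[
 \|\mu\|_a:=\mu\bigl[|x|^a\bigr]^{1/a}=\W_a(\mu,\delta_0).
\]
A final time $T>0$ is fixed throughout. Constants $C$ may depend on $d,f,\beta,\lambda,S,T,\rb_0$ and on the exponents in use, but never on $J$, $j$, $t$ or on the generic measures $\mu,\nu$.

\section{Main results}\label{sec:main}

We describe the setting in Sections~\ref{sub:assump} and~\ref{sub:wp}, prove the deterministic inequality in Section~\ref{sub:key}, and deduce the mean-field limits in Section~\ref{sub:mfl}.

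\subsection{Main assumptions}\label{sub:assump}

The initial positions $X^j_0$ are i.i.d.\ with law $\rb_0$, and are independent of the Brownian motions. The following assumption is in force in the whole paper.

\begin{assumption}\label{assump}
The function $f$ is bounded below, and there are $s,\ell\ge0$ and $L_f,c_1,c_2>0$ such that, for all $x,y\in\R^d$,
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $|f(x)-f(y)|\le L_f(1+|x|+|y|)^s|x-y|$;
\item $c_1|x|^\ell-c_2\le f(x)-f_\star\le c_2(1+|x|^\ell)$.
\end{enumerate}
In the case of CBS, the covariance matrix of $\rb_0$ is positive definite.
\end{assumption}

Conditions (H1) and (H2) define the class $\mathcal A(s,\ell,\ell)$ of~\cite{GHV}; the case $\ell=0$ is that of bounded $f$. We treat the two methods together by means of the following notation.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
 & CBO & CBS\\
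\midrule
degree $k$ & $1$ & $2$\\
observable $\phi(x)$ & $w(x)\,(1,x)$ & $w(x)\,(1,x,x\otimes x)$\\
interaction $\Theta(\mu)$ & $\wm(\mu)$ & $\bigl(\wm(\mu),\sqrt{\wc(\mu)}\bigr)$\\
generic value $\theta$ of $\Theta$ & $m\in\R^d$ & $(m,\Sigma)\in\R^d\times\mathbf S^d$\\
drift $b(x,\theta)$ & $m-x$ & $m-x$\\
diffusion $\sigma(x,\theta)$ & $S(x-m)$ & $\sqrt{2/\lambda}\,\Sigma$\\
\bottomrule
\end{tabular}
\end{center}
In both cases $b$ and $\sigma$ are globally Lipschitz in $(x,\theta)$, and $|\phi(x)|\le C(1+|x|^k)$. We also set
\begin{equation}\label{eq:a}
 a:=\begin{cases}k&\text{if }\ell>0,\\ s+k+1&\text{if }\ell=0.\end{cases}
\end{equation}
The particle system and its synchronously coupled mean-field copies are
\begin{align}
 \dd X^j_t&=b\bigl(X^j_t,\Theta(\mu^J_t)\bigr)\,\dd t+\sigma\bigl(X^j_t,\Theta(\mu^J_t)\bigr)\,\dd W^j_t,\label{eq:particles}\\
 \dd\Xb^j_t&=b\bigl(\Xb^j_t,\Theta(\rb_t)\bigr)\,\dd t+\sigma\bigl(\Xb^j_t,\Theta(\rb_t)\bigr)\,\dd W^j_t,
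 \qquad\rb_t=\Law(\Xb^j_t),\quad\Xb^j_0=X^j_0.\label{eq:mf}
\end{align}

We use three textbook facts from probability theory. In each of them $r\ge2$.
\begin{enumerate}[label=(T\arabic*)]
\item An It\^o equation whose coefficients are locally Lipschitz and of linear growth in the state, uniformly in $t\in[0,T]$, has a unique strong solution $Y$ for every $Y_0\in L^r$, and $\E\sup_{t\le T}|Y_t|^r<\infty$ \cite[Chapter 2]{Mao}.

\item If $\dd Y_t=B_t\,\dd t+G_t\,\dd W_t$, then the H\"older and Burkholder--Davis--Gundy inequalities \cite[Chapter 1]{Mao} give, for $t\le T$,
\[
 \E\sup_{u\le t}|Y_u-Y_0|^r\le C\int_0^t\E\bigl[|B_u|^r+|G_u|^r\bigr]\,\dd u .
\]

\item For i.i.d.\ random vectors $\xi_j\in L^r$, the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT}, applied to each coordinate, gives
\[
 \E\biggl|\frac1J\sum_{j=1}^J\xi_j-\E\xi_1\biggr|^r\le CJ^{-r/2}\,\E|\xi_1|^r .
\]
\end{enumerate}

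\subsection{Well-posedness for CBO and CBS}\label{sub:wp}

The next statement is known \cite[Section 2.2]{GHV}, and we reprove it in Section~\ref{sec:wp}. It is purely qualitative: nothing in it is claimed to be uniform in $J$.

\begin{proposition}[Existence and uniqueness]\label{prop:wp}
Let $\rb_0\in\mathcal P_q$ with $q\ge2\vee a$. Then \eqref{eq:particles} has a unique strong solution, and \eqref{eq:mf} has a unique strong solution for which $t\mapsto\Theta(\rb_t)$ is continuous. The processes $\Xb^j$ are i.i.d., and both $\sup_{t\le T}|X^j_t|$ and $\sup_{t\le T}|\Xb^j_t|$ belong to $L^q$.
\end{proposition}

\subsection{Key preparatory lemma}\label{sub:key}

Let $(\rb_t)$ be as in Proposition~\ref{prop:wp}. The following facts are proved in Section~\ref{sec:aux}. They hold for all $\mu,\nu\in\mathcal P_a$ and $t\in[0,T]$.
\begin{enumerate}[(a)]
\item \textbf{Linear growth} (Lemma~\ref{lem:growth}):
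\begin{equation}\label{eq:growth}
 |\Theta(\mu)|\le C\bigl(1+\|\mu\|_a\bigr).
\end{equation}
\item \textbf{Stability of the unnormalized moments} (Lemma~\ref{lem:phi}):
\begin{equation}\label{eq:phi}
 \bigl|(\mu-\nu)[\phi]\bigr|\le C\bigl(1+\|\mu\|_a+\|\nu\|_a\bigr)^{a-1}\,\W_a(\mu,\nu).
\end{equation}
\item \textbf{Smoothness near the mean-field law} (Lemma~\ref{lem:local}): for some $\delta,L>0$ independent of $\mu$ and $t$,
\begin{equation}\label{eq:local}
 \bigl|(\mu-\rb_t)[\phi]\bigr|\le\delta\quad\Longrightarrow\quad
 |\Theta(\mu)-\Theta(\rb_t)|\le L\,\bigl|(\mu-\rb_t)[\phi]\bigr|.
\end{equation}
\end{enumerate}
Together they yield an inequality in which neither $\mu$ nor $\nu$ is confined to a bounded set.

\begin{lemma}[Global estimate at the mean-field law]\label{lem:key}
For every $\gamma\ge1/a$ there is $C$ such that, for all $\mu,\nu\in\mathcal P_a$ and $t\in[0,T]$,
\[
 |\Theta(\mu)-\Theta(\rb_t)|\le C\Delta,\qquad
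 \Delta:=\W_a(\mu,\nu)+\bigl|(\nu-\rb_t)[\phi]\bigr|+\bigl|(\nu-\rb_t)\bigl[|x|^a\bigr]\bigr|^\gamma .
\]
\end{lemma}

\begin{proof}
Let $R:=\sup_{t\le T}\|\rb_t\|_a<\infty$. Since $\|\nu\|_a^a\le R^a+\Delta^{1/\gamma}$ and $a\gamma\ge1$, we have
\begin{equation}\label{eq:sizes}
 \|\nu\|_a\le R+1+\Delta,\qquad \|\mu\|_a\le\|\nu\|_a+\W_a(\mu,\nu)\le R+1+2\Delta .
\end{equation}
By \eqref{eq:phi} and \eqref{eq:sizes}, there is a constant $C_1>0$ such that, whenever $\Delta\le1$,
\[
 \bigl|(\mu-\rb_t)[\phi]\bigr|\le\bigl|(\mu-\nu)[\phi]\bigr|+\bigl|(\nu-\rb_t)[\phi]\bigr|\le C_1\Delta .
\]
Put $\Delta_0:=\min\{1,\delta/C_1\}$. If $\Delta\le\Delta_0$, then \eqref{eq:local} gives $|\Theta(\mu)-\Theta(\rb_t)|\le LC_1\Delta$. If $\Delta>\Delta_0$, then \eqref{eq:growth} and \eqref{eq:sizes} give
\[
 |\Theta(\mu)-\Theta(\rb_t)|\le|\Theta(\mu)|+|\Theta(\rb_t)|\le C(1+\Delta)\le C\bigl(\Delta_0^{-1}+1\bigr)\Delta.\qedhere
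\]
\end{proof}

\subsection{Quantitative mean-field limit for CBO and CBS}\label{sub:mfl}

Part (i) below is \cite[Theorems 2.6 and 2.10]{GHV}.

\begin{theorem}[Mean-field limit]\label{thm:main}
Let Assumption~\ref{assump} hold, and consider \eqref{eq:particles} and \eqref{eq:mf} for either CBO or CBS.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rb_0$ has finite moments of all orders, then for every $p>0$ there is $C$ such that, for all $J\ge1$ and $1\le j\le J$,
\[
 \Bigl(\E\sup_{t\le T}\bigl|X^j_t-\Xb^j_t\bigr|^p\Bigr)^{1/p}\le CJ^{-1/2}.
\]
\item If $p\ge2\vee a$ and $\rb_0\in\mathcal P_q$ with $q\ge\max\{kp,2a\}$, then the same bound holds with right-hand side $CJ^{-\min\{\frac12,\frac q{2ap}\}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p\ge2\vee a$, part (i) is part (ii) with $q=ap$. Smaller values of $p$ follow by Jensen's inequality. To prove (ii), let
\[
 D(t):=\max_{1\le j\le J}\E\sup_{u\le t}\bigl|X^j_u-\Xb^j_u\bigr|^p,
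\]
which is finite by Proposition~\ref{prop:wp}. Since $b$ and $\sigma$ are globally Lipschitz, (T2) gives
\begin{equation}\label{eq:gronwall}
 D(t)\le C\int_0^t\Bigl(D(u)+\E\bigl|\Theta(\mu^J_u)-\Theta(\rb_u)\bigr|^p\Bigr)\,\dd u .
\end{equation}
Apply Lemma~\ref{lem:key} with $\mu=\mu^J_u$, $\nu=\mb^J_u=\frac1J\sum_j\delta_{\Xb^j_u}$ and $\gamma=q/(ap)\ge1/a$. The $p$-th moments of the three terms in $\Delta$ satisfy
\begin{align*}
 \E\,\W_a(\mu^J_u,\mb^J_u)^p&\le\E\,\frac1J\sum_{j=1}^J\bigl|X^j_u-\Xb^j_u\bigr|^p\le D(u),&&\text{since }p\ge a,\\
 \E\bigl|(\mb^J_u-\rb_u)[\phi]\bigr|^p&\le CJ^{-p/2},&&\text{by (T3), since }kp\le q,\\
 \E\bigl|(\mb^J_u-\rb_u)\bigl[|x|^a\bigr]\bigr|^{q/a}&\le CJ^{-q/(2a)},&&\text{by (T3), since }q/a\ge2.
\end{align*}
The constants do not depend on $u$, because $\sup_{u\le T}\|\rb_u\|_q<\infty$. Hence \eqref{eq:gronwall} becomes
\[
 D(t)\le C\bigl(J^{-p/2}+J^{-q/(2a)}\bigr)+C\int_0^tD(u)\,\dd u,
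\]
and Gr\"onwall's lemma gives (ii).
\end{proof}

\begin{remark}[Finitely many moments]\label{rem:compare}
Part (ii) contains the refined statements in \cite[Remarks 2.7 and 2.11]{GHV}. Put $p_0=2$ if $\ell>0$ and $p_0=k(s+2)$ if $\ell=0$, and for $p>0$ let $P=p\vee p_0$. Those statements assume that $q\ge2P$, and give the rate $\min\{\frac12,\frac{q-P}{2P^2}\}$ in $L^p$. Since $P\ge2\vee a$, part (ii) applies with $P$ in place of $p$. By Jensen's inequality it gives the rate $\min\{\frac12,\frac q{2aP}\}$ in $L^p$, and $\frac q{2aP}>\frac{q-P}{2P^2}$.

When $\ell>0$, our rate equals $\frac12$ in this whole range. For CBO with $\ell>0$ and $p\ge2$, the condition $\rb_0\in\mathcal P_p$ already gives the rate $\frac12$ in $L^p$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

We now prove the three facts used in Lemma~\ref{lem:key}.

\subsection{Bound on weighted moments}

The first is a form of \cite[Lemma 3.3]{CCTT} and \cite[Proposition A.4]{GHV}. We obtain it directly from Chebyshev's inequality for oppositely ordered functions. A related monotonicity argument is one step in the proof of \cite[Lemma A.3]{GHV}.

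\begin{lemma}\label{lem:growth}
The bound \eqref{eq:growth} holds for all $\mu\in\mathcal P_a$.
\end{lemma}

\begin{proof}
We have
\[
 |\Theta(\mu)|^k\le\frac{\mu\bigl[w(x)|x|^k\bigr]}{\mu[w]} .
\]
For CBO this is the triangle inequality. For CBS it is an equality, as both sides equal $|\wm(\mu)|^2+\tr\wc(\mu)$. Since $k\le a$, it suffices to bound the ratio by $C(1+\mu[|x|^k])$.

If $\ell=0$, this holds because $w\le 1$ and $\inf w>0$. If $\ell>0$, let $h:=(1+f-f_\star)^{k/\ell}$. By (H2), $|x|^k\le Ch(x)$ and $h(x)\le C(1+|x|^k)$. As $h$ increases with $f$ while $w$ decreases,
\[
 \bigl(h(x)-h(y)\bigr)\bigl(w(x)-w(y)\bigr)\le0\qquad\text{for all }x,y\in\R^d.
\]
Integration against $\mu\otimes\mu$ gives $\mu[hw]\le\mu[h]\,\mu[w]$. The ratio is therefore at most $C\mu[h]\le C(1+\mu[|x|^k])$.
\end{proof}

\subsection{Wasserstein stability of the unnormalized moments}

The second is the usual coupling estimate, as in \cite[Lemma 3.2]{CCTT} and \cite[Lemma A.1]{GHV}, here with no denominator to control.

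\begin{lemma}\label{lem:phi}
The bound \eqref{eq:phi} holds for all $\mu,\nu\in\mathcal P_a$.
\end{lemma}

\begin{proof}
By (H1), the map $\phi$ is locally Lipschitz, and for almost every $x$,
\[
 |\nabla\phi(x)|\le C(1+|x|)^{s+k}\,w(x)\le C(1+|x|)^{a-1}.
\]
The second inequality uses $w\le1$ if $\ell=0$, and $w(x)\le C\e^{-\beta c_1|x|^\ell}$ if $\ell>0$. Consequently
\[
 |\phi(x)-\phi(y)|\le C(1+|x|+|y|)^{a-1}|x-y|.
\]
Integrate against an optimal coupling of $\mu$ and $\nu$, and apply H\"older's inequality.
\end{proof}

\subsection{Smoothness near the mean-field law}

\begin{lemma}\label{lem:local}
There are $\delta,L>0$ such that \eqref{eq:local} holds for all $\mu\in\mathcal P_a$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
Define a map $F$ on an open subset $U$ of $\R\times\R^d$ (for CBO) or of $\R\times\R^d\times\mathbf S^d$ (for CBS) by
\begin{align*}
 \text{CBO:}\quad&F(z,y)=\frac yz,&&U=\{z>0\},\\
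 \text{CBS:}\quad&F(z,y,V)=\frac1z\Bigl(y,\sqrt{zV-y\otimes y}\Bigr),&&U=\{z>0,\ zV-y\otimes y\succ0\}.
\end{align*}
Then $\Theta(\mu)=F(\mu[\phi])$ whenever $\mu[\phi]\in U$. The map $F$ is smooth. Indeed, on positive definite matrices the square root is the inverse of $A\mapsto A^2$, whose derivative $H\mapsto AH+HA$ is invertible.

We claim that $\rb_t[\phi]\in U$. For CBO this holds because $w>0$. For CBS, write $\Theta(\rb_t)=(m_t,\Sigma_t)$ and solve the linear equation \eqref{eq:mf}:
\begin{equation}\label{eq:ou}
 \Xb_t=\e^{-t}\,\Xb_0+\int_0^t\e^{-(t-u)}\Bigl(m_u\,\dd u+\sqrt{2/\lambda}\,\Sigma_u\,\dd W_u\Bigr).
\end{equation}
The two terms are independent, and the first has positive definite covariance. So $\rb_t$ is not concentrated on an affine hyperplane, and neither is the equivalent measure $w\rb_t$. This means that $\wc(\rb_t)\succ0$, which proves the claim.

By dominated convergence, $t\mapsto\rb_t[\phi]$ is continuous, so its range is a compact subset of $U$. Choose $\delta>0$ such that the closed $\delta$-neighbourhood of this range lies in $U$, and let $L$ bound $|\nabla F|$ on that neighbourhood. The mean value inequality in the ball of radius $\delta$ around $\rb_t[\phi]$ gives \eqref{eq:local}.
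\end{proof}

\section{Proof of the well-posedness results}\label{sec:wp}

This section proves Proposition~\ref{prop:wp}. For the particle systems we follow~\cite{GHV}. For the mean-field equations we use Picard iteration in place of the Leray--Schauder theorem used in~\cite{CCTT,GHV}. Another approach for CBO, by truncation, is given in~\cite{Baldi}.

\subsection{The particle systems}

Let $\mu=\frac1J\sum_j\delta_{x_j}$. By Lemma~\ref{lem:growth}, $\Theta(\mu)$ grows at most linearly in $(x_1,\dots,x_J)$, so by (T1) it remains to see that it is locally Lipschitz. The weights $\pi_j=w(x_j)/\sum_iw(x_i)$ are positive and locally Lipschitz. Hence $\wm(\mu)=\sum_j\pi_jx_j$ is locally Lipschitz, and so is the $d\times J$ matrix $A$ with columns $\sqrt{\pi_j}\,(x_j-\wm(\mu))$. Finally $\wc(\mu)=AA^{\mathsf T}$, and the Araki--Yamagami inequality~\cite{AY} states that
\[
 \bigl|\sqrt{AA^{\mathsf T}}-\sqrt{BB^{\mathsf T}}\bigr|\le\sqrt2\,|A-B|
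\]
for any two matrices of the same size.\qed

\subsection{The mean-field equations}

For a continuous deterministic path $\theta=(\theta_t)_{t\le T}$, let $Y^\theta$ be the solution, given by (T1), of
\[
 \dd Y_t=b(Y_t,\theta_t)\,\dd t+\sigma(Y_t,\theta_t)\,\dd W_t,\qquad Y_0\sim\rb_0 .
\]
Set $\rho^\theta_t=\Law(Y^\theta_t)$ and $(\mathcal T\theta)_t=\Theta(\rho^\theta_t)$. The path $\mathcal T\theta$ is continuous by dominated convergence, and the solutions sought correspond exactly to the fixed points of $\mathcal T$. By (T2) and Gr\"onwall's lemma,
\begin{equation}\label{eq:frozen}
 \E|Y^\theta_t|^q\le C\Bigl(1+\int_0^t|\theta_u|^q\,\dd u\Bigr),\qquad
 \E|Y^\theta_t-Y^{\theta'}_t|^q\le C\int_0^t|\theta_u-\theta'_u|^q\,\dd u,
\end{equation}
with $C$ independent of $\theta$ and $\theta'$.

\paragraph{Step 1: An invariant set.}
By Lemma~\ref{lem:growth} and \eqref{eq:frozen}, there is $K$ such that $|(\mathcal T\theta)_t|^q\le K(1+\int_0^t|\theta_u|^q\,\dd u)$ for all $\theta$ and $t$. The closed set of paths
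\[
 \mathcal B:=\bigl\{\theta:\ |\theta_t|^q\le K\e^{Kt}\text{ for all }t\le T\bigr\}
\]
is therefore invariant under $\mathcal T$. By Gr\"onwall's lemma it contains every fixed point.

\paragraph{Step 2: Compactness.}
Let $U$ and $F$ be as in the proof of Lemma~\ref{lem:local}. For $\theta\in\mathcal B$ and $t\le T$, the moments $\|\rho^\theta_t\|_q$ are uniformly bounded by \eqref{eq:frozen}. We claim that the points $\rho^\theta_t[\phi]$ lie in one compact subset of $U$.

For CBO these points are bounded, and Markov's inequality gives $\rho^\theta_t[w]\ge\frac12\min_{|x|\le R}w(x)>0$ for a fixed large $R$. For CBS, formula \eqref{eq:ou} holds for $Y^\theta$ with $(m_u,\Sigma_u)=\theta_u$. Thus $\rho^\theta_t$ is the law of $\e^{-t}Y_0+v+A\xi$, where $\xi$ is a standard Gaussian vector independent of $Y_0$, and $(t,v,A)$ lies in a fixed compact subset of $[0,T]\times\R^d\times\R^{d\times d}$. The map
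\[
 (t,v,A)\mapsto\E\,\phi(\e^{-t}Y_0+v+A\xi)
\]
is continuous, and it takes values in $U$ by the argument following \eqref{eq:ou}. This proves the claim.

\paragraph{Step 3: Contraction.}
The smooth map $F$ is Lipschitz on compact subsets of $U$. Hence, for $\theta,\theta'\in\mathcal B$, Lemma~\ref{lem:phi} and \eqref{eq:frozen} give
\[
 |(\mathcal T\theta)_t-(\mathcal T\theta')_t|^q\le C\,\W_a(\rho^\theta_t,\rho^{\theta'}_t)^q\le C\int_0^t|\theta_u-\theta'_u|^q\,\dd u .
\]
By iteration, $\mathcal T^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/q}$ on $\mathcal B$ for the supremum norm. It is a contraction for large $n$, so $\mathcal T$ has exactly one fixed point. The $\Xb^j$ solve the same Lipschitz equation with i.i.d.\ data, so they are i.i.d., and their integrability follows from (T1).\qed

\section{Extensions and perspectives}\label{sec:ext}

The proofs of Lemma~\ref{lem:key} and Theorem~\ref{thm:main} do not use the particular form of $\Theta$. They apply to any system \eqref{eq:particles}--\eqref{eq:mf} with globally Lipschitz $b$ and $\sigma$ that satisfies the conclusion of Proposition~\ref{prop:wp}, provided that \eqref{eq:growth}--\eqref{eq:local} hold for some observable with $|\phi(x)|\le C(1+|x|^k)$, where $1\le k\le a$. For the error estimate, regularity of the interaction matters only near the mean-field law. Elsewhere linear growth is enough.

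Linear growth is essential to the second case in the proof of Lemma~\ref{lem:key}. It can fail when the two exponents in (H2) differ, a situation outside the main theorems of~\cite{GHV} for which a short-time result is sketched in \cite[Section 5.2]{GHV}. We do not treat that case. As in~\cite{GHV}, our constants depend on $T$ and are not tracked in $\beta$ or $d$. It would be interesting to know whether a version of Lemma~\ref{lem:key} also shortens the uniform-in-time analysis of~\cite{GHKV}.

\end{document}
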